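\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\newtheorem{example}[para]{\bf Example}
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bbD}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frx}{\mathfrak x}
\newcommand{\fry}{\mathfrak y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
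\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\ovB}{\overline B}
\newcommand{\ovM}{\overline M}
\newcommand{\ovN}{\overline N}
\newcommand{\one}{\mathbf 1}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\RiHom}{R\underline{\mathrm{Hom}}}

\begin{document}

\title[Bernstein-Zelevinsky duality via the Casselman-Osborne lemma]{Bernstein-Zelevinsky duality for locally analytic principal series via the Casselman-Osborne lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Strauch and Wu on the duals of Kohlhaase-Schraen resolutions. An elementary estimate coming from the center of the enveloping algebra replaces $p$-adic Beilinson-Bernstein localization and Bernstein-Sato polynomials.
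\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $G$ be the group of points of a split connected reductive group of rank $d$ over a finite extension of $\Q_p$, and let $E$ be a $p$-adic coefficient field. This paper contains a new proof of the main theorem of Strauch-Wu \cite{SW}, which computes the Bernstein-Zelevinsky duals of the locally analytic principal series of $G$ with integral weights and of related representations.

\subsection{Motivation}
For smooth representations, Bernstein's cohomological duality exchanges parabolic induction from a Borel subgroup $B$ with induction from the opposite Borel subgroup $\ovB$ \cite[\S IV.5]{Ber}. The categorical $p$-adic Langlands program predicts a locally analytic counterpart \cite[Rem. 6.2.22]{EGH}. Strauch and Wu proposed the functor
\[\bbD_{\BZ}(\pi)=R\Hom_G(\pi,\cC^{\la}_c(G,E))\]
and evaluated it on the representations $\cF_B^G(M,\chi_{\sm})$ of Orlik-Strauch \cite{OS} by dualizing a resolution by compact inductions. More recently, Li-Su-Wu \cite{LSW} have used resolutions by compact inductions to compute the same functor on the coherent cohomology of Drinfeld spaces.

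\subsection{The duality theorem}
Let $M$ be a module with algebraic weights in the category $\cO^{\frb}$, and let $\chi_{\sm}$ be a smooth character of the maximal torus $T$. Put $\ovM=\Hom_E(M,E)^{\overline{\frn}^{\infty}}\in\cO^{\overline{\frb}}$. Let $I$ be the Iwahori subgroup, and let $\cW_{\sharp}\subset\cF_B^G(M,\chi_{\sm})$ be the Banach representation of $I$ formed by the functions supported on $BI$ which are rigid analytic on the cosets of a small congruence subgroup (Example \ref{exrigid}). Following Kohlhaase-Schraen \cite{KS}, a commutative Hecke algebra $\cH$ acts on $\cind_I^G\cW_{\sharp}$, and one forms the Koszul complex of $d$ operators $U_{t_i}-1$.

\begin{thm}[{\cite[Thm. 1.4]{SW}}]\label{thmmain}
There is a quasi-isomorphism
\[\wedge^{\bullet}\cH^d\otimes_{\cH}\cind_I^G\cW_{\sharp}\simeq\cF_B^G(M,\chi_{\sm}).\]
The functor $\Hom_G(-,\cC_c^{\la}(G,E))$ takes the complex on the left to
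\[\wedge^{\bullet}\cH^d\otimes_{\cH}\cind_I^G\cW_{\sharp}^{\vee}[-d]\simeq\cF_{\ovB}^G(\ovM,\chi_{\sm}^{-1})[-d].\]
\end{thm}

The proof also applies to the coefficients $\cW_{\natural,r}$ and $\cW_{\sharp,r}$ of \cite[Thm. 3.15, Thm. 3.21]{SW}; see Example \ref{exDr}. As in that paper, there is a consequence in the solid formalism of \cite{RR22,RR23}.

\begin{thm}[{\cite[Thm. 5.6]{SW}}]\label{thmBZ}
We have $\bbD_{\BZ}(\cF_B^G(M,\chi_{\sm}))\simeq\cF_{\ovB}^G(\ovM,\chi_{\sm}^{-1})[-d]$.
\end{thm}

No result of \cite{SW} is used in the proofs. We do not discuss the application to patching modules given there, nor the conjecture for other parabolic subgroups.

\subsection{Construction and proof}
A module in category $\cO$ can be completed as a space of functions, as for $\cW_{\sharp}$, or as a module over a distribution algebra, as for $\cW_{\sharp}^{\vee}$. The difficulty in Theorem \ref{thmmain} is to show that a completion of the second kind contains enough analytic functions. In \cite[\S4]{SW} this is done for dual Verma modules of suitable weights. They are localized on the flag variety by the theory of Ardakov-Wadsley \cite{AW}, and their completions along the boundary of the big cell are controlled by Bernstein-Sato polynomials, following Bitoun-Bode \cite{BB}. The general case is deduced by d\'evissage and by changing the compact open subgroup.

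We treat all modules and both kinds of completion at once. Definition \ref{dfncompletion} introduces completions of $\ovM$ for a compact open subgroup $J$, in such a way that the dual of a completion of $\ovM$ is a completion of $M$. Theorem \ref{thmmain} then follows by applying one statement twice, for $B$ and for $\ovB$.

\begin{thm}[Theorem \ref{thmresolution}]
For every completion $V$ of $\ovM$ of level $J$, the Koszul complex of $\cind_J^GV$ is a resolution of $\cF_B^G(M,\chi_{\sm})$.
\end{thm}

Its analytic content is the following. Grade $\ovM$ by the eigenvalues of $h=2\rho^{\vee}$. For \emph{any} norm on $\ovM$ for which $\frg$ acts boundedly, the homogeneous components of the Taylor series of an analytic function grow at most exponentially (Proposition \ref{propgrowth}). The reason is an identity of operators on $\ovM$,
\begin{equation}\label{eqintro}
P(h)=\sum_ie_iu_i,
\end{equation}
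where $P$ is a polynomial with integer roots, the $e_i$ are the simple root vectors and $u_i\in U(\frg)$. For $\mathfrak{sl}_2$ and a module of lowest weight $\lambda$ this is the Casimir relation $(h-\lambda)(h+\lambda-2)=-4ef$. Iterating (\ref{eqintro}) expresses any homogeneous vector in terms of vectors of bounded degree, and the denominators divide a product of factorials.

Several ingredients come from earlier work. The identity (\ref{eqintro}) is a form of the Casselman-Osborne lemma \cite{CO}, and the same lemma underlies the $V$-filtration of Emerton-Nadler-Vilonen \cite{ENV}. Iterating a functional equation and estimating the denominators is the method of \cite{BB} and \cite{SW}, and for $\mathrm{SL}_2$ our estimate is essentially \cite[Ex. 3.14]{SW}. A related comparison, between the Lie algebra homology of modules in category $\cO$ and that of their completions, is due to Boxer-Calegari-Gee-Pilloni \cite[\S2]{BCGP}. The Koszul complex and the argument with disjoint supports in \S\ref{subsecresolution} go back to \cite{KS}. We arrange that argument as a localization at a contracting Hecke operator, as is usual for Jacquet modules \cite{Bus,Eme}. The calculations in \S\ref{secdual} and \S\ref{secsolid} follow the plan of \cite[\S3.5, \S5.1]{SW}. What is new is the use of (\ref{eqintro}) to estimate an arbitrary norm, and the resulting symmetric form of the proof.

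\subsection{Overview}
The resolutions are constructed in \S\ref{secresolutions} and dualized in \S\ref{secdual}, which gives Theorem \ref{thmmain}. The estimate is stated in \S\ref{subsecfunctions} and proved in \S\ref{secgrowth}, independently of the other sections. Theorem \ref{thmBZ} is deduced in \S\ref{secsolid}.

\subsection{Notation and convention}
Let $L/\Q_p$ be finite, and let $E/\Q_p$ be a finite extension containing all conjugates of $L$, with $|p|=p^{-1}$. Norms are ultrametric. Let $\bG\supset\bB\supset\bT$ be a split connected reductive group over $\cO_L$, a Borel subgroup and a split maximal torus of rank $d$. Their groups of $L$-points $G\supset B=TN\supset T$ are regarded as $\Q_p$-analytic groups, and $\ovB=T\ovN$ is opposite to $B$. Their Lie algebras, base changed from $\Q_p$ to $E$, are $\frg,\frb,\frt,\frn,\overline{\frb},\overline{\frn}$. Put $K=\bG(\cO_L)$ and $T_0=T\cap K$, and let $I\subset K$ be the Iwahori subgroup attached to $\bB$. For a subgroup $J$ we write $N_J=J\cap N$ and $\ovN_J=J\cap\ovN$.

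Let $T^-=\{t\in T\mid t\ovN_Kt^{-1}\subset\ovN_K\}$, $T^+=(T^-)^{-1}$ and $\cH=E[T^-/T_0]$. Fix any $t_1,\dots,t_d\in T^-$ which form a basis of $T/T_0$. Such a basis exists: extend a primitive strictly antidominant cocharacter to a basis, and add large multiples of it to the other members. For an $\cH$-module $C$, write $\Kos(C)=\wedge^{\bullet}\cH^d\otimes_{\cH}C$ for the Koszul complex of $t_1-1,\dots,t_d-1$, in cohomological degrees $[-d,0]$.

Let $2\rho^{\vee}$ be the sum of the positive coroots. Let $h\in\frt$ be its derivative and put $s=2\rho^{\vee}(p^{-1})\in T^-$. \emph{Degree} always means eigenvalue of $h$.

Fix $M\in\cO^{\frb}_{\alg}$ and a smooth character $\chi_{\sm}$ of $T$. We let $B$ act on $M$ by its algebraic action twisted by $\chi_{\sm}^{-1}$. The full dual $M^*=\Hom_E(M,E)$ carries the weak topology and the contragredient actions of $\frg$ and $B$. Its subspace $\ovM$ is the direct sum of the duals of the weight spaces and belongs to $\cO^{\overline{\frb}}_{\alg}$ \cite[\S3.2]{Hum}. We let $\ovB$ act on $\ovM$ by its algebraic action twisted by $\chi_{\sm}$. The degrees give decompositions
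\[\ovM=\bigoplus_{k\in\Z}\ovM_k\subset M^*=\prod_{k\in\Z}\ovM_k,\qquad \ell=(\ell_k)_k,\]
where $\ovM_k$ is finite-dimensional, and zero for $k\ll0$. The element $s^{-1}$ acts on $\ovM_k$ by $\chi_{\sm}(s)^{-1}p^k$. Put
\[\pi=\cF_B^G(M,\chi_{\sm}),\qquad\overline{\pi}=\cF_{\ovB}^G(\ovM,\chi_{\sm}^{-1}).\]
Everything below is symmetric under the exchange of $(B,T^-,t_i,M,\chi_{\sm},\pi)$ with $(\ovB,T^+,t_i^{-1},\ovM,\chi_{\sm}^{-1},\overline{\pi})$.

A Smith space is the continuous dual of a Banach space with the compact-open topology. The continuous dual $V\mapsto V^{\vee}$ exchanges Banach and Smith spaces, and $V^{\vee\vee}=V$ \cite[\S3]{RR22}. We equip a Smith space with the dual norm, which is complete and has compact unit ball. For $V$ of either kind, the continuous endomorphisms form a Banach algebra $\End(V)=\End(V^{\vee})^{\rm op}$. We call a representation of a compact open subgroup $J$ on $V$ locally analytic if the map $J\to\End(V)$ is locally analytic. Then $\frg$ acts on $V$ by bounded operators, and $V^{\vee}$ is locally analytic too.

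\section{Resolutions from completions}\label{secresolutions}
In this section we attach a Koszul resolution of $\pi$ to each completion of $\ovM$. We then check that the usual coefficients arise in this way.

\subsection{Functions and their Taylor series}\label{subsecfunctions}
Choose a finite-dimensional $B$-stable subspace $\sigma\subset M$ which generates $M$ over $U(\frg)$. By definition \cite[\S3]{OS}, $\pi$ is the closed subspace of
\[\Ind_B^G\sigma^*=\Hom_{(\frg,B)}(U(\frg)\otimes_{U(\frb)}\sigma,\cC^{\la}(G,E))\]
formed by the maps which factor through $M$. Here $(\frg,B)$ acts on functions by left translation, and $G$ acts on $\pi$ by right translation. In other words, $\pi$ consists of the maps $f:G\to M^*$ such that $\pair{f(-)}{m}$ is locally analytic for all $m\in M$ and
\begin{equation}\label{eqmodel}
f(bg)=bf(g),\qquad\frac{d}{d\epsilon}\Big|_{\epsilon=0}f(\exp(\epsilon\frx)g)=\frx f(g)
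\end{equation}
for $b\in B$, $g\in G$ and $\frx\in\mathrm{Lie}(G)$. If the first identity holds everywhere and the second holds at $g$ for all $\frx$, then the second holds on $Bg$, by conjugation. The space $\pi$ is stable under multiplication by locally constant functions on $B\backslash G$.

Fix a basis of $\frg$. We say that a subset $S\subset M^*$ is \emph{moderate} if for each $m\in M$ there is a constant $C$ such that
\[|\pair{\frx_1\cdots\frx_a\ell}{m}|\leq C^{a+1}\]
for all $\ell\in S$, all $a\geq0$ and all $\frx_1,\dots,\frx_a$ in the basis.

\begin{lemma}\label{lemtaylor}
The map $\pi\to M^*$, $f\mapsto f(1)$, is $(\frg,B)$-equivariant. For each $f\in\pi$ the set $\{f(1)\}$ is moderate. If $f(1)=0$, then $f$ vanishes near $1$.
\end{lemma}
\begin{proof}
The equivariance is (\ref{eqmodel}) at $g=1$. It shows that $\pair{\frx_1\cdots\frx_af(1)}{m}$ is the value at $1$ of $\frx_1\cdots\frx_a\pair{f(-)}{m}$. The function $\pair{f(-)}{m}$ is rigid analytic on a small subgroup, and $\frg$ acts boundedly on the Tate algebra of that subgroup. This gives the second claim. If $f(1)=0$, the functions $\pair{f(-)}{m}$ with $m\in\sigma$ have zero Taylor series, so they vanish on a common neighborhood of $1$. The functions for the other $m\in M$ are sums of derivatives of these.
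\end{proof}

The next statement is the key estimate. It is proved in \S\ref{secgrowth}.

\begin{prop}\label{propgrowth}
Let $\|\cdot\|$ be a norm on $\ovM$ for which $\frn$ acts by bounded operators, and let $S\subset M^*$ be moderate. There is a constant $C$ such that $\|\ell_k\|\leq C^{|k|+1}$ for all $\ell\in S$ and $k\in\Z$.
\end{prop}

\subsection{Completions and Hecke operators}
A \emph{level} is a compact open subgroup $J=\ovN_JT_0N_J$ such that $t\ovN_Jt^{-1}\subset\ovN_J$ and $t^{-1}N_Jt\subset N_J$ for all $t\in T^-$. For such $t$ we have
\[J\cap tJt^{-1}=(t\ovN_Jt^{-1})(J\cap B),\qquad J/(J\cap tJt^{-1})=\ovN_J/t\ovN_Jt^{-1}.\]

\begin{dfn}\label{dfncompletion}
A \emph{completion of $\ovM$ of level $J$} is a locally analytic representation of $J$ on a Banach or Smith space $V$ with $\ovM\subset V\subset M^*$, such that
\begin{enumerate}
\item the inclusion $V\subset M^*$ is continuous and equivariant for $\frg$ and $J\cap B$;
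\item the inclusion $\ovM\subset V$ has dense image and is equivariant for $J\cap\ovB$;
\item the action of $T^+$ on $M^*$ restricts to continuous operators on $V$.
\end{enumerate}
\end{dfn}

Let $V$ be a completion. For $t\in T^-$, $j\in J\cap tJt^{-1}$ and $v\in V$ we have
\begin{equation}\label{eqintertwine}
t^{-1}(jv)=(t^{-1}jt)(t^{-1}v).
\end{equation}
Indeed, for $j\in J\cap B$ this holds in $M^*$. For $j\in t\ovN_Jt^{-1}$ it holds on $\ovM$, hence on $V$ by density.

Write $[g,v]=g\otimes v$ in $\cind_J^GV=E[G]\otimes_{E[J]}V$, and give this space the direct sum topology. By (\ref{eqintertwine}), the formula
\begin{equation}\label{eqhecke}
U_t[g,v]=\sum_{x\in J/(J\cap tJt^{-1})}[gxt,t^{-1}x^{-1}v]
\end{equation}
defines a continuous $G$-endomorphism for $t\in T^-$, which is the identity for $t\in T_0$. If $x$ and $y$ run through representatives of $\ovN_J/t\ovN_Jt^{-1}$ and $\ovN_J/t'\ovN_Jt'^{-1}$, then $xtyt^{-1}$ runs through representatives of $\ovN_J/(tt')\ovN_J(tt')^{-1}$. Together with (\ref{eqintertwine}) this gives $U_{t'}U_t=U_{tt'}$. So $\cind_J^GV$ is an $\cH$-module.

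For $v\in V$ define $f_v:G\to M^*$ by $f_v(bj)=b(jv)$ for $b\in B$, $j\in J$, and $f_v=0$ outside $BJ$. By condition (1), $f_v$ is well defined and satisfies (\ref{eqmodel}). The map $v\mapsto f_v$ is a $J$-equivariant injection $V\to\pi$. It is continuous, because locally on $J$ the function $j\mapsto\pair{jv}{m}$ is a power series whose coefficients are continuous linear forms in $v$ that tend to $0$ in norm.

For $f\in\pi$ and $t\in T^-$ put $\psi_tf=(t^{-1}f)\one_{BJ}$. Thus $(\psi_tf)(x)=t^{-1}f(txt^{-1})$ for $x\in\ovN_J$, and (\ref{eqintertwine}) gives
\begin{equation}\label{eqpsi}
\psi_tf_v=f_{t^{-1}v}.
\end{equation}

\begin{lemma}\label{lemgerm}
Let $f\in\pi$. For all large $n$ there is $v\in V$ with $\psi_{s^n}f=f_v$.
\end{lemma}
\begin{proof}
Let $\ell=f(1)$. Lemma \ref{lemtaylor} and Proposition \ref{propgrowth}, for the norm of $V$, show that $\sum_kp^{ak}\ell_k$ converges in norm for some $a\geq0$. As $V\subset M^*$ is continuous, it follows that $w=s^{-a}\ell$ lies in $V$. The functions $s^{-a}f$ and $f_w$ have the same value at $1$. By Lemma \ref{lemtaylor} they agree near $1$, hence on $s^n\ovN_Js^{-n}$ for all large $n$. For these $n$ we get $\psi_{s^{a+n}}f=\psi_{s^n}f_w=f_{s^{-n}w}$.
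\end{proof}

\subsection{The resolution}\label{subsecresolution}
\begin{lemma}\label{lemnilpotent}
If $s$ acts locally nilpotently on an $\cH$-module $C$, then $\Kos(C)$ is acyclic.
\end{lemma}
\begin{proof}
Let $t=t_1\cdots t_d$. For a positive root $\alpha$, the numbers $|\alpha(t_i)|$ are at least $1$, and they are not all $1$ since the $t_i$ generate $T/T_0$. So $|\alpha(t)|>1$, and some power of $t$ lies in $sT^-$. Hence $t$ is locally nilpotent and $t-1$ is invertible on $C$. But $t-1$ lies in the ideal $(t_1-1,\dots,t_d-1)$, which kills the Koszul homology.
\end{proof}

\begin{thm}\label{thmresolution}
Let $V$ be a completion of $\ovM$ of level $J$. The map $[g,v]\mapsto gf_v$ induces a quasi-isomorphism $\Kos(\cind_J^GV)\to\pi$.
\end{thm}
\begin{proof}
Put $B^{\circ}=T_0N$. Let $\widetilde{\pi}$ be the span of the functions $f\one_X$ on $G$, where $f\in\pi$ and $X\subset B^{\circ}\backslash G$ is compact open. The group $G$ acts on $\widetilde{\pi}$ by right translation, and $T/T_0$ has a commuting action $(t*F)(g)=t^{-1}F(tg)$. Explicitly,
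\[g(f\one_X)=(gf)\one_{Xg^{-1}},\qquad t*(f\one_X)=f\one_{t^{-1}X}.\]
By the Iwasawa decomposition, $B^{\circ}\backslash G$ is the disjoint union of the $T/T_0$-translates of $B^{\circ}\backslash B^{\circ}K\simeq B\backslash G$. So $t\otimes f\mapsto t*(f\one_{B^{\circ}K})$ is an isomorphism $E[T/T_0]\otimes_E\pi\simeq\widetilde{\pi}$. It turns the augmentation of $E[T/T_0]=E[t_1^{\pm1},\dots,t_d^{\pm1}]$ into the $G$-map $\Sigma:F\mapsto\sum_{t\in T/T_0}t*F$. Therefore $\Sigma$ induces a quasi-isomorphism $\Kos(\widetilde{\pi})\to\pi$.

Define a $G$-map
\[\Phi:\cind_J^GV\to\widetilde{\pi},\qquad[g,v]\mapsto g(f_v\one_{B^{\circ}J}),\]
so that $\Sigma\Phi[g,v]=gf_v$. For $t\in T^-$ and $x\in\ovN_J$, formula (\ref{eqpsi}) gives $\Phi[xt,t^{-1}x^{-1}v]=f_v\one_{B^{\circ}Jt^{-1}x^{-1}}$. As $x$ runs through $\ovN_J/t\ovN_Jt^{-1}$, the sets $B^{\circ}Jt^{-1}x^{-1}=t^{-1}B^{\circ}(t\ovN_Jt^{-1})x^{-1}$ form a partition of $t^{-1}B^{\circ}J$. Hence $\Phi$ is $\cH$-linear. By Lemma \ref{lemnilpotent}, it remains to show that $s$ is locally nilpotent on the kernel and the cokernel of $\Phi$.

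\emph{The kernel.} Let $c=\sum_i[g_i,v_i]\in\ker\Phi$ and $\Omega=\bigcup_ig_iJ$. The set $\Omega^{-1}\Omega\cap B^{\circ}$ is compact, so we can choose $n$ with $s^{-n}(\Omega^{-1}\Omega\cap B^{\circ})s^n\subset J$. Write
\[U_{s^n}c=\sum_i[\omega_is^n,w_i]\]
with $\omega_i\in\Omega$ and with distinct cosets $\omega_is^nJ$. The function $\Phi[\omega_is^n,w_i]$ is supported on the inverse of the set $\omega_is^n\ovN_JB^{\circ}$. Suppose that two of these sets meet, say $\omega_is^nx=\omega_js^nyb$ with $x,y\in\ovN_J$ and $b\in B^{\circ}$. Then
\[s^nbs^{-n}=(\omega_js^nys^{-n})^{-1}(\omega_is^nxs^{-n})\in\Omega^{-1}\Omega\cap B^{\circ}.\]
So $b\in J$ and $i=j$. The supports are thus disjoint, and $\Phi(U_{s^n}c)=0$ forces all $w_i$ to vanish.

\emph{The cokernel.} Put $\ovN_n=s^n\ovN_Js^{-n}$. For $f\in\pi$ and $n$ large, take $v$ as in Lemma \ref{lemgerm}. Then
\[\Phi[s^n,v]=f\one_{B^{\circ}Js^{-n}}=s^n*(f\one_{B^{\circ}\ovN_n}).\]
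Apply this to $yf$, for $y\in\ovN_J$, and translate by $y^{-1}$. We find that $s^n$ kills the class of $f\one_{B^{\circ}\ovN_ny}$ in the cokernel for all $n\geq n(f,y)$. Now consider any $f\one_X$. After partitioning $X$ and translating by $G$, we may assume that $X=B^{\circ}Y$ with $Y\subset\ovN_J$ compact open. Each $y\in Y$ has a neighborhood $\ovN_ny\subset Y$ with $n\geq n(f,y)$. Any two such cosets are nested or disjoint, so finitely many of them partition $Y$. Hence a power of $s$ kills the class of $f\one_X$.
\end{proof}

All maps in the resolution are continuous when $V$ has its norm topology. They are therefore linear over the distribution algebra $\cD(G,E)$.

\subsection{Examples}
Let $V$ be a completion of level $J\subset I$ and put $\cW=\cind_J^IV$, so that $\cind_I^G\cW=\cind_J^GV$. The Hecke operators of \cite{KS}, in the normalization of \cite{SW}, have the form
\begin{equation}\label{eqheckeI}
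[g,w]\mapsto\sum_{x\in\ovN_I/t\ovN_It^{-1}}[gxt,\psi^I_t(x^{-1}w)]
\end{equation}
for operators $\psi^I_t$ on $\cW$ which satisfy the analog of (\ref{eqintertwine}). If $J\cap B=I\cap B$, then $BI$ is the disjoint union of the sets $BJy^{-1}$ for $y\in\ovN_I/\ovN_J$, and $v\mapsto f_v$ identifies $\cW$ with a space of functions in $\pi$ supported on $BI$.

\begin{lemma}\label{lemlevel}
The operator (\ref{eqheckeI}) equals $U_t$ in each of the following cases:
\begin{enumerate}
\item $\ovN_J=\ovN_I$, and $\psi_t^I$ restricts to $t^{-1}$ on $V$;
\item $J\cap B=I\cap B$, and $\psi_t^Iw=(t^{-1}w)\one_{BI}$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to compare the two $G$-maps on $[1,v]$ with $v\in V$. In case (1) the formulas coincide. In case (2) we use $f\one_{BI}=\sum_{y\in\ovN_I/\ovN_J}y((y^{-1}f)\one_{BJ})$ to write the image of $[1,f_v]$ under (\ref{eqheckeI}) as
\[\sum_{x\in\ovN_I/t\ovN_Jt^{-1}}[xt,\psi_t(x^{-1}f_v)].\]
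The terms with $x\notin\ovN_J$ vanish, since $f_v$ is supported on $B\ovN_J$. By (\ref{eqpsi}), the others add up to $U_t[1,v]$.
\end{proof}

\begin{example}\label{exrigid}
Let $I_n$ be the kernel of $K\to\bG(\cO_L/p^n)$, with $n\geq1$ so large that $\chi_{\sm}$ is trivial on $T\cap I_n$. It is the group of points of an affinoid group over $\Q_p$ which is normalized by $K$ and has a rigid analytic Iwahori decomposition. Let $\cW_{\sharp}$ be the space of $f\in\pi$ supported on $BI$ such that $\pair{f(-)}{m}$ is rigid analytic on each coset of $I_n$ in $I$, for all $m\in\sigma$. It is a closed $I$-stable subspace of the Banach space of $\sigma^*$-valued $I_n$-analytic functions on $I$, hence a locally analytic representation of $I$.

Take $J=I_n(I\cap B)$, and let $V\subset\cW_{\sharp}$ be the subspace of functions supported on $BJ$. Then $\cW_{\sharp}=\cind_J^IV$. By the Iwahori decomposition, $V$ consists of the $f\in\pi$ supported on $BJ$ for which the $\pair{f(-)}{m}$, $m\in\sigma$, are rigid analytic on $\ovN_J$, and the Gauss norm on $\ovN_J$ defines its topology. We claim that $f\mapsto f(1)$ makes $V$ a completion of $\ovM$.

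This map is continuous. It is injective and equivariant for $(\frg,J\cap B)$ by Lemma \ref{lemtaylor}, so (1) holds. The operators $\psi_t$ preserve $V$, are bounded, and induce $t^{-1}$ on $M^*$, so (3) holds. For $v\in\ovM$, consider the function $bx\mapsto b(xv)$ on $B\ovN_J$, extended by zero. At the points of $\ovN_J$ it satisfies (\ref{eqmodel}) for $\frx\in\mathrm{Lie}(B)$ and for $\frx\in\mathrm{Lie}(\ovN)$, so it lies in $\pi$. Its coordinates are polynomial on $\ovN_J$, so it lies in $V$. This gives a $J\cap\ovB$-equivariant inclusion $\ovM\subset V$. Finally, choose coordinates $\prod_i\exp(x_i\fry_i)$ on $\ovN_J$, where each $\fry_i$ lies in a root space of $\bG$. For $f\in V$, the coefficient of $x^{\beta}$ in $\pair{f(-)}{m}$ is $\pair{\fry^{\beta}f(1)}{m}/\beta!$. If $m$ is homogeneous, it involves only one component $f(1)_k$. So the sum $\sum_kf(1)_k$ merely regroups the terms of convergent power series, and it converges to $f$ in $V$. This proves (2). Case (2) of Lemma \ref{lemlevel} applies, and $f_v=f$ for $v=f(1)$.
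\end{example}

The next example is not needed for Theorems \ref{thmmain} and \ref{thmBZ}.

\begin{example}\label{exDr}
Let $H\subset I$ be a uniform open normal subgroup whose Lie lattice is an $\cO_L$-lattice compatible with the root decomposition. For $r<1$ close to $1$, let $U_r(\frg)$ be the closure of $U(\frg)$ in the Banach distribution algebra $\cD_r(I,E)$, and put $H_r=H\cap U_r(\frg)$. We recall the following from \cite[\S5]{OS} and \cite[Lem. 4.6]{SS}. The algebra $U_r(\frg)$ is noetherian. The Lie lattice of $H_r$ is a multiple of that of $H$, its exponentials converge in $U_r(\frg)$, and the ordered monomials in a $\Z_p$-basis of it form an orthogonal basis of $U_r(\frg)$. Moreover
\[\cW_{\natural,r}:=\cD_r(I,E)\otimes_{\cD(\frg,I\cap\ovB)}\ovM=\cind_J^I\ovM_r,\]
where $\cD(\frg,I\cap\ovB)$ is generated by $U(\frg)$ and $\cD(I\cap\ovB,E)$, and where $J=H_r(I\cap\ovB)$ and $\ovM_r=U_r(\frg)\otimes_{U(\frg)}\ovM$.

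Let $\overline{\sigma}\subset\ovM$ be a finite-dimensional $\ovB$-stable generating subspace. Then $\ovM_r$ is the quotient of $U_r(\frn)\otimes\overline{\sigma}$ by the closure of the graded subspace $\ker(U(\frn)\otimes\overline{\sigma}\to\ovM)$. It is therefore a completed orthogonal sum of the $\ovM_k$, and $\ovM\subset\ovM_r\subset M^*$. Condition (2) holds by construction. Condition (1) holds for $\frg$ and $T_0$ by continuity, and for $N_J$ because this group acts by convergent exponential series. Condition (3) holds because $T^+$ preserves the Lie lattice of $N_J$. So $\ovM_r$ is a completion of level $J$, and case (1) of Lemma \ref{lemlevel} applies.

In the same way, $M_r$ is a completion of $M$ of level $J'=H_r(I\cap B)$. The space $\cW_{\sharp,r}$ is the dual of $\cD_r(I,E)\otimes_{\cD(\frg,I\cap B)}M$, so it equals $\cind_{J'}^IM_r^{\vee}$. By Lemma \ref{lemdualcompletion} below, $M_r^{\vee}$ is a completion of $\ovM$, and case (2) of Lemma \ref{lemlevel} applies. Hence Theorems \ref{thmresolution} and \ref{thmdual} hold for both $\cW_{\natural,r}$ and $\cW_{\sharp,r}$.
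\end{example}

\section{The dual complex}\label{secdual}
In this section we show that the dual of the complex in Theorem \ref{thmresolution} is a complex of the same kind for $\ovB$. Let $V$ be a completion of $\ovM$ of level $J$.

\begin{lemma}\label{lemdualcompletion}
The dual $V^{\vee}$ is a completion of $M$ of level $J$, relative to $\ovB$.
\end{lemma}
\begin{proof}
Transposing $\ovM\subset V\subset M^*$ gives maps $M\to V^{\vee}\to\ovM^*$ whose composite is the natural inclusion. The second map is continuous, and it is injective because $\ovM$ is dense in $V$. The first has dense image by the Hahn-Banach theorem, because $V^{\vee\vee}=V$ embeds in $M^*$. Both are $\frg$-equivariant. Transposition exchanges the equivariance conditions for $J\cap B$ and $J\cap\ovB$. Finally, for $t\in T^-$ the transpose of $t^{-1}:V\to V$ is the restriction of $t:\ovM^*\to\ovM^*$.
\end{proof}

In particular, (\ref{eqhecke}) defines operators $U_{t^{-1}}$ on $\cind_J^GV^{\vee}$ for $t\in T^-$. Write $\bbD^0_{\BZ}(-)=\Hom_G(-,\cC_c^{\la}(G,E))$ for the continuous maps which are equivariant for right translation, with $G$ acting on them by left translation.

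\begin{lemma}\label{lemdualhecke}
We have $\bbD^0_{\BZ}(\cind_J^GV)=\cind_J^GV^{\vee}$ and $\bbD^0_{\BZ}(U_t)=U_{t^{-1}}$.
\end{lemma}
\begin{proof}
An element of $\bbD^0_{\BZ}(\cind_J^GV)$ is a continuous $J$-map $\phi:V\to\cC_c^{\la}(G,E)=\bigoplus_{g\in G/J}\cC^{\la}(gJ,E)$. Its image lies in a finite subsum, since the unit ball of $V$ is bounded. So the formula $\pair{F(g)}{v}=\phi(v)(g)$ defines a compactly supported function $F:G\to V^{\vee}$ with $F(gj)=j^{-1}F(g)$ for $j\in J$. Conversely, every such $F$ defines a continuous $\phi$, because $V$ is locally analytic. Sending $F$ to $\sum_{g\in G/J}[g,F(g)]$ gives the first identification.

Precomposition with $U_t$ is the transpose of $U_t$ for the pairing $\pair{F}{[g,v]}=\pair{F(g)}{v}$. It replaces $F$ by
\[F'(g)=\sum_{x\in J/(J\cap tJt^{-1})}xtF(gxt).\]
Suppose that $F$ corresponds to $[1,v']$. Then $F'$ is supported on $Jt^{-1}J$. At $g=yt^{-1}$ with $y\in J$, only the trivial coset contributes, and $F'(yt^{-1})=ty^{-1}v'$. So $F'$ corresponds to $\sum_{y\in J/(J\cap t^{-1}Jt)}[yt^{-1},ty^{-1}v']=U_{t^{-1}}[1,v']$.
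\end{proof}

\begin{thm}\label{thmdual}
We have
\[\bbD^0_{\BZ}(\Kos(\cind_J^GV))\simeq\Kos(\cind_J^GV^{\vee})[-d]\simeq\overline{\pi}[-d],\]
where the second Koszul complex is formed with the operators $U_{t_i^{-1}}-1$.
\end{thm}
\begin{proof}
The first isomorphism follows from Lemma \ref{lemdualhecke} and the self-duality of the Koszul complex. The second is Theorem \ref{thmresolution} for $\ovB$, which applies to $V^{\vee}$ by Lemma \ref{lemdualcompletion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take $J$ and $V$ as in Example \ref{exrigid}. Then $\cind_I^G\cW_{\sharp}=\cind_J^GV$ as $\cH$-modules by Lemma \ref{lemlevel}. Hence also $\cind_I^G\cW_{\sharp}^{\vee}=\cind_J^GV^{\vee}$, with the transposed operators. Apply Theorems \ref{thmresolution} and \ref{thmdual}.
\end{proof}

\section{The growth estimate}\label{secgrowth}
We now prove Proposition \ref{propgrowth}. Let $e_i$ run through the simple root vectors of the split reductive Lie algebra $\frg$. They have degree $2$ and generate $\frn$.

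\begin{lemma}\label{lemCO}
There are a polynomial $P(X)=\prod_j(X-c_j)$ with $c_j\in\Z$ and elements $u_i\in U(\frg)$ of degree $-2$ such that $P(h)=\sum_ie_iu_i$ as operators on $\ovM$.
\end{lemma}
\begin{proof}
Let $Z(\frg)$ be the center of $U(\frg)$. The Harish-Chandra homomorphism $\theta:Z(\frg)\to U(\frt)=E[\frt^*]$ is characterized by $z-\theta(z)\in\frn U(\frg)$. On a module generated by a vector of weight $\mu$ killed by $\overline{\frn}$, the center acts by the character $z\mapsto\theta(z)(\mu)$. By Harish-Chandra's theorem \cite[Thm. 1.10]{Hum}, the weights over $\overline E$ which give the same character as $\mu$ are the $w(\mu-\rho)+\rho$, for $w$ in the Weyl group.

The module $\ovM$ has a finite filtration whose quotients are of this kind, with algebraic weights $\mu$. Let $\fra\subset Z(\frg)$ be the product of the kernels of the corresponding characters, so that $\fra\ovM=0$. The common zeros of $\theta(\fra)$ form a finite set of algebraic weights, on which $h$ takes integer values. By the Nullstellensatz there is a monic polynomial $P$ with integer roots such that $P(h)=\sum_l\theta(z_l)q_l$, with $z_l\in\fra$ and $q_l\in U(\frt)$. Then
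\[P(h)-\sum_lz_lq_l\in\frn U(\frg)=\sum_ie_iU(\frg).\]
So $P(h)=\sum_ie_iu_i$ on $\ovM$ for some $u_i\in U(\frg)$. As $P(h)$ preserves degrees, we may replace each $u_i$ by its component of degree $-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgrowth}]
Fix an integer $k_0\geq0$ with $k_0\geq c_j$ for all $j$. Let $\ell\in S$ and $k\in\Z$, and let $a\geq0$ be the least integer with $k-2a\leq k_0$. Then $a\leq|k|$. Applying Lemma \ref{lemCO} $a$ times, we get
\begin{equation}\label{eqiterate}
P(k)P(k-2)\cdots P(k-2a+2)\,\ell_k=\sum_{i_1,\dots,i_a}e_{i_1}\cdots e_{i_a}\,(u_{i_a}\cdots u_{i_1}\ell)_{k-2a}.
\end{equation}
The constants below do not depend on $\ell$ or $k$.

The vector $(u_{i_a}\cdots u_{i_1}\ell)_{k-2a}$ lies in the fixed finite-dimensional space $\bigoplus_{k'\leq k_0}\ovM_{k'}$. On that space, $\|\cdot\|$ is equivalent to the maximum of the absolute values of the pairings with finitely many homogeneous vectors of $M$. The $u_i$ are finitely many fixed elements of $U(\frg)$ and $S$ is moderate, so these pairings are at most $C_1^{a+1}$ in absolute value. Since the $e_i$ are bounded, the right side of (\ref{eqiterate}) has norm at most $C_2^{a+1}$.

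If $a>0$, then for each $j$ the numbers $k-2i-c_j$ with $0\leq i<a$ are distinct integers between $1$ and $k-c_j$. So the coefficient on the left of (\ref{eqiterate}) divides $\prod_j(k-c_j)!$. As $|n!|\geq p^{-n}$, we obtain
\[\|\ell_k\|\leq C_2^{a+1}\prod_jp^{\,k-c_j}.\]
If $a=0$, we have $\|\ell_k\|\leq C_2$. The proposition follows.
\end{proof}

\section{Duality for solid representations}\label{secsolid}
In this section, Banach and Smith spaces are regarded as solid $E$-vector spaces. Compact inductions and $\cC_c^{\la}(G,E)$ are formed with solid direct sums. The space $\pi$ is of compact type, and as a solid space it is the countable union of its Banach steps. Following \cite[Def. 5.4]{SW}, we put
\[\bbD_{\BZ}(-)=\RiHom_{E_{\blacksquare}[G]}(-,\cC_c^{\la}(G,E)).\]

\begin{prop}\label{propsolid}
The map in Theorem \ref{thmresolution} is a quasi-isomorphism of complexes of solid representations.
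\end{prop}
\begin{proof}
Let $V^b$ be $V$ with its norm topology. The augmented complex $\Kos(\cind_J^GV^b)\to\pi$ is exact as a complex of vector spaces, by Theorem \ref{thmresolution}. Its terms are countable increasing unions of Banach spaces, and the differentials map each step continuously into a step. Let $A\to A'$ be a differential, with $A=\bigcup_iA_i$, and let $Z$ be the space of cycles in a step of $A'$. The images of the Banach spaces $A_i\times_{A'}Z$ cover $Z$. By Baire's theorem and the open mapping theorem, one of them maps onto $Z$. A surjection of Banach spaces over $E$ has a continuous linear section. So the complex is exact as a complex of solid spaces. This settles the Banach case.

Suppose that $V$ is a Smith space. Its unit ball is moderate, because $\frg$ acts boundedly and $M\subset V^{\vee}$. By Proposition \ref{propgrowth}, for large $n$ the series $s^{-n}v=\chi_{\sm}(s)^{-n}\sum_kp^{nk}v_k$ converges in norm, uniformly on the unit ball. Each map $v\mapsto v_k$ is continuous of finite rank, so $s^{-n}$ is a continuous map $V\to V^b$. Hence $U_{s^n}$ kills the cokernel of the injection $\cind_J^GV^b\to\cind_J^GV$ of solid spaces. By Lemma \ref{lemnilpotent}, applied to sections over extremally disconnected sets, this injection induces a quasi-isomorphism of Koszul complexes.
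\end{proof}

We use two facts from the solid theory. First, a Smith space $V$ is compact and projective, also for the internal Hom, and $\underline{\Hom}_E(V,X)=V^{\vee}\otimes_{E,\blacksquare}X$ for a Banach space $X$ \cite[Lem. 3.8, Cor. 3.17]{RR22}. Second, a locally analytic Banach representation $X$ of a compact $p$-adic Lie group $J$ is derived locally analytic \cite[Thm. A and the remark after it]{RR23}. This means that evaluation at $1$ is an isomorphism $R\Gamma(J,\cC^{\la}(J,X))\simeq X$, where $J$ acts diagonally.

\begin{proof}[Proof of Theorem \ref{thmBZ}]
Example \ref{exrigid} for $\ovB$ gives a Banach completion of $M$, of some level $J$. By Lemma \ref{lemdualcompletion}, its dual $V$ is a Smith completion of $\ovM$. Frobenius reciprocity and the two facts give
\[\bbD_{\BZ}(\cind_J^GV)=R\Gamma\Big(J,\bigoplus_{g\in G/J}\cC^{\la}(gJ,V^{\vee})\Big)=\bigoplus_{g\in G/J}V^{\vee}.\]
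Here $R\Gamma(J,-)$ commutes with the direct sum, since it is computed by the bar resolution, whose terms are Smith spaces. The result is concentrated in degree $0$, and the identification is by evaluation at the points $g$, as in Lemma \ref{lemdualhecke}. So it is $\cind_J^GV^{\vee}$, with $U_t$ acting through $U_{t^{-1}}$. Applying Proposition \ref{propsolid} to $V$ and to $V^{\vee}$, we conclude that
\[\bbD_{\BZ}(\pi)\simeq\bbD_{\BZ}(\Kos(\cind_J^GV))\simeq\Kos(\cind_J^GV^{\vee})[-d]\simeq\overline{\pi}[-d].\qedhere\]
\end{proof}

\begin{thebibliography}{BCGP25}

\bibitem[AW13]{AW} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. (2) 178 (2013), 453--557.

\bibitem[BB21]{BB} T. Bitoun and A. Bode, \emph{Extending meromorphic connections to coadmissible $\widehat{\mathcal D}$-modules}, J. Reine Angew. Math. 778 (2021), 97--118.

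\bibitem[BCGP25]{BCGP} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.

\bibitem[Ber92]{Ber} J. Bernstein, \emph{Representations of $p$-adic groups}, lectures at Harvard University, 1992.

\bibitem[Bus01]{Bus} C. J. Bushnell, \emph{Representations of reductive $p$-adic groups: localization of Hecke algebras and applications}, J. London Math. Soc. (2) 63 (2001), 364--386.

\bibitem[CO75]{CO} W. Casselman and M. S. Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975), 219--227.

\bibitem[EGH22]{EGH} M. Emerton, T. Gee and E. Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[Eme06]{Eme} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 775--839.

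\bibitem[ENV04]{ENV} M. Emerton, D. Nadler and K. Vilonen, \emph{A geometric Jacquet functor}, Duke Math. J. 125 (2004), 267--278.

\bibitem[Hum08]{Hum} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[KS12]{KS} J. Kohlhaase and B. Schraen, \emph{Homological vanishing theorems for locally analytic representations}, Math. Ann. 353 (2012), 219--258.

\bibitem[LSW26]{LSW} Z. Li, B. Su and Z. Wu, \emph{Bernstein-Zelevinsky duality for equivariant vector bundles on Drinfeld spaces}, arXiv:2611.23831.

\bibitem[OS15]{OS} S. Orlik and M. Strauch, \emph{On Jordan-H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015), 99--157.

\bibitem[RJRC22]{RR22} J. Rodrigues Jacinto and J. E. Rodr\'iguez Camargo, \emph{Solid locally analytic representations of $p$-adic Lie groups}, Represent. Theory 26 (2022), 962--1024.

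\bibitem[RJRC23]{RR23} J. Rodrigues Jacinto and J. E. Rodr\'iguez Camargo, \emph{Solid locally analytic representations}, arXiv:2305.03162.

\bibitem[SS16]{SS} T. Schmidt and M. Strauch, \emph{Dimensions of some locally analytic representations}, Represent. Theory 20 (2016), 14--38.

\bibitem[SW25]{SW} M. Strauch and Z. Wu, \emph{Bernstein-Zelevinsky duality for locally analytic principal series representations}, arXiv:2501.04850.

\end{thebibliography}

\end{document}
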